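# Global Convergence of the Barzilai–Borwein Method Beyond Quadratics and a Separation of Its Two Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Barzilai–Borwein (BB) method with the short stepsize converges globally, without line search or safeguard, on every convex function that has a minimizer and whose Hessians at any two points are comparable within a factor $K<3/2$. This hypothesis restricts neither the dimension nor the condition number $\kappa$. The best objective gap is $O(1/k)$, and under strong convexity $O(\kappa\log(1/\varepsilon))$ iterations suffice, with explicit constants. The same holds for the adaptive rules ABB and ABBmin with switching threshold at least $4/5$. The constant $3/2$ cannot be replaced by any number larger than $2$. The long stepsize, although conjugate to the short one on quadratics, has no such guarantee: for every $K>1$ it has a periodic orbit on some $C^\infty$ strongly convex function satisfying the hypothesis. The relative Hessian variation that it tolerates lies between $1/(20\sqrt\kappa)$ and $\exp(-c\sqrt{\log\kappa})$. The positive results come from a Euclidean Lyapunov function, which also applies to consistent $\ell_p$ regression with $2\le p\le6$ and to sectorial nonsymmetric linear systems.

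## 1 Introduction

Let $f$ be a smooth convex function with a minimizer $x_*$, and write $g_k=\nabla f(x_k)$. The BB iteration [1] is
$$
x_{k+1}=x_k-\alpha_kg_k. \tag{1.1}
$$
The first step $\alpha_0>0$ is arbitrary. For $k\ge1$, with $s_{k-1}=x_k-x_{k-1}$ and $y_{k-1}=g_k-g_{k-1}$, the long rule BB1 and the short rule BB2 use, respectively,
$$
\alpha_k^{(1)}=\frac{\|s_{k-1}\|^2}{\langle s_{k-1},y_{k-1}\rangle},
\qquad
\alpha_k^{(2)}=\frac{\langle s_{k-1},y_{k-1}\rangle}{\|y_{k-1}\|^2}. \tag{1.2}
$$
Even on a quadratic, one step can multiply the gradient by a factor of the order of the condition number. The usual descent arguments are therefore unavailable.

On strongly convex quadratics, Raydan proved global convergence [2], Dai and Liao proved an $R$-linear rate [3], and Azmi and Kunisch treated Hilbert spaces [4]. Yang and Yuan determined the sharp asymptotic factor $(\kappa-1)/(\kappa+1)$ and showed that the two rules are spectrally conjugate [5]. They also built a Lyapunov function from the two extreme spectral projections of the gradient [6]. All of these arguments need one fixed Hessian.

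For nonquadratic functions, the unmodified method has been analyzed locally, by comparison with a frozen quadratic model [5, 7]. Global results alter the method, through a nonmonotone line search [8], a bound on the step length [9], or a limit on the growth of the stepsize [10, 11]. Fletcher reported failures of the unmodified method [12]. Burdakov, Dai, and Huang then gave a strongly convex function of one variable, with curvature ratio about $7.4$, on which both rules cycle [9]. Convergence is immediate if $\mu I\preceq\nabla^2f\preceq LI$ with $L<2\mu$, since every step in $[1/L,1/\mu]$ then contracts. We know of no other global theorem for the unmodified method on a general class of nonquadratic functions.

This paper asks how far from quadratic an ill-conditioned objective may be. We measure the deviation by a constant $K\ge1$ such that
$$
\nabla^2f(x)\preceq K\,\nabla^2f(x')\qquad\text{for all }x,x'. \tag{H$_K$}
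$$
This is the Hessian stability used for Newton's method by Karimireddy, Stich, and Jaggi [13]. Convex quadratics have $K=1$, whatever their conditioning. A sum $\sum_i\phi_i(\langle b_i,x\rangle)$ with $\sup\phi_i''\le K\inf\phi_i''$ satisfies (H$_K$) for any data $b_i$.

We obtain three results.

First, BB2 converges from every starting point whenever $K<3/2$. The quantity
$$
V_k=\|x_k-x_*\|^2+\tfrac13\|x_k-x_{k-1}\|^2 \tag{1.3}
$$
is nonincreasing, and this gives dimension-free nonasymptotic rates. The result includes the adaptive rules ABB and ABBmin [14, 15] with threshold at least $4/5$.

Second, for every $K>2$, BB2 can cycle in $\mathbb R^2$. Its universal threshold therefore lies in $[3/2,2]$.

Third, BB1 has no universal threshold above $1$. It converges when the relative variation of the Hessian is at most $1/(20\sqrt\kappa)$, but it can cycle when that variation is $\exp(-c\sqrt{\log\kappa})$. Thus the equivalence of the two rules breaks down under arbitrarily small relative perturbations of a quadratic.

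The positive results rest on one geometric fact: the component of a BB2 step orthogonal to the preceding step is at most half as long as that step. Lyapunov functions containing a distance term and a squared step appear in [10, 11], where the stepsize is restricted to make them decrease. For BB1 we use the $A^{-1}$-norm of the error, which Raydan and Svaiter used for the Cauchy–BB method on quadratics [16]. The BB1 counterexample uses separated eigenvalues to make a path much longer than its displacement, as in the gradient-flow examples of Gupta, Balakrishnan, and Ramdas [17]. The nonmonotonicity of BB1 allows this effect to be iterated along a tree.

Section 2 states the theorems. Sections 3–5 prove the positive results, and Sections 6 and 7 construct the cycles.

## 2 Setting and main results

The underlying space is a real Hilbert space $\mathcal H$. Put $e_k=x_k-x_*$. The iteration stops if $g_k=0$, and statements about iterates are understood up to termination. For positive definite $A$, write $\langle u,v\rangle_A=\langle u,Av\rangle$ and $\|u\|_A^2=\langle u,u\rangle_A$.

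For a memory $m\ge0$ and a threshold $\eta\in(0,1)$, the adaptive rule is
$$
\alpha_k=
\begin{cases}
\alpha_k^{(1)},&\alpha_k^{(2)}/\alpha_k^{(1)}\ge\eta,\\
\min\{\alpha_j^{(2)}:\max(1,k-m)\le j\le k\},&\text{otherwise}.
\end{cases} \tag{2.1}
$$
This is ABB for $m=0$ [14] and ABBmin for $m\ge1$ [15].

**Theorem 2.1.** *Let $f\in C^2(\mathcal H)$ be convex with a minimizer $x_*$. Assume (H$_K$) with $K<3/2$, let $\nabla^2f\preceq LI$, and set $\sigma=2-4K/3$. Use BB2, or use (2.1) with $\eta\ge4/5$. For every $x_0$ and every $\alpha_0>0$, the iteration is well defined and*
$$
V_{k+1}\le V_k-\sigma\alpha_k\langle g_k,e_k\rangle\qquad(k\ge1). \tag{2.2}
$$
*The iterates converge weakly to a minimizer, and*
$$
\sum_{j=1}^k\bigl(f(x_j)-f(x_*)\bigr)\le\frac{LV_1}{\sigma}\qquad(k\ge1). \tag{2.3}
$$
*If also $\nabla^2f\succeq\mu I$ with $\mu>0$, and $\kappa=L/\mu$, then*
$$
\|x_k-x_*\|^2\le V_1\Bigl(1+\frac{3\sigma}{5\kappa}\Bigr)^{-\lfloor(k-1)/2\rfloor}\qquad(k\ge1). \tag{2.4}
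$$

A finite $L$ always exists, by (H$_K$). For BB2 the linear dependence on $\kappa$ in (2.4) is optimal, because the balanced quadratic orbits in [5] contract by exactly $(\kappa-1)/(\kappa+1)$ per step.

For a positive definite matrix $A$ of order $n$, let $\mathcal F(A,\delta)$ be the set of $f\in C^2(\mathbb R^n)$ satisfying
$$
A\preceq\nabla^2f(x)\preceq(1+\delta)A\qquad\text{for all }x.
$$
These functions are strongly convex and satisfy (H$_K$) with $K=1+\delta$. By a *cycle* we mean a periodic trajectory on which the gradient never vanishes.

**Theorem 2.2.** *For every $\delta>1$ there are a positive definite matrix $A$ of order two and a $C^\infty$ function in $\mathcal F(A,\delta)$ on which BB2 has a cycle.*

**Theorem 2.3.**

(a) *If $f\in\mathcal F(A,\delta)$ and $\delta\le1/(20\sqrt{\kappa(A)})$, then BB1 converges for every $x_0$ and $\alpha_0>0$. More precisely, $W_k=\|e_k\|_{A^{-1}}^2+\frac12\|s_{k-1}\|_{A^{-1}}^2$ satisfies*
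$$
W_{k+1}\le\Bigl(1-\frac1{13\kappa(A)}\Bigr)W_k\qquad(k\ge1).
$$

(b) *There is an absolute constant $C$ with the following property. For every $\delta\in(0,1/2]$ there are a positive definite matrix $A$ of order at most $C\delta^{-5}$, with $\log\kappa(A)\le C\log^2(1/\delta)$, and a $C^\infty$ function in $\mathcal F(A,\delta)$ on which BB1 has a cycle.*

Let $\delta_\ell(\kappa)$ be the supremum of those $\delta$ for which BB$\ell$ converges from every start on every function in $\mathcal F(A,\delta)$, for all dimensions and all $A$ with $\kappa(A)\le\kappa$. The three theorems give an absolute $c>0$ such that
$$
\frac12\le\lim_{\kappa\to\infty}\delta_2(\kappa)\le1,
\qquad
\frac1{20\sqrt\kappa}\le\delta_1(\kappa)\le e^{-c\sqrt{\log\kappa}}\quad(\kappa\text{ large}). \tag{2.5}
$$

## 3 The two-step inequality and the Lyapunov function

This section does not use symmetry of the Hessian. We therefore allow $g_k=G(x_k)$ for a general map $G:\mathcal H\to\mathcal H$ with $G(x_*)=0$.

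Suppose that $\langle s_{k-1},y_{k-1}\rangle>0$. Let $y_{k-1}^\perp$ be the component of $y_{k-1}$ orthogonal to $s_{k-1}$. Call $\alpha_k$ *admissible* if
$$
0<\alpha_k\le\alpha_k^{(1)},\qquad \alpha_k\|y_{k-1}^\perp\|\le\tfrac12\|s_{k-1}\|. \tag{3.1}
$$

**Lemma 3.1.** *Every step in $(0,\alpha_k^{(2)}]$ is admissible, and so is the step (2.1) when $\eta\ge4/5$. Every admissible step satisfies*
$$
\|s_k\|^2\le\frac14\|s_{k-1}\|^2+\alpha_k\frac{\langle g_k,s_{k-1}\rangle^2}{\langle s_{k-1},y_{k-1}\rangle}. \tag{3.2}
$$

*Proof.* Write $s=s_{k-1}$ and $y=y_{k-1}$, and let $\vartheta$ be the angle between them. Then
$$
\frac{\alpha_k^{(2)}}{\alpha_k^{(1)}}=\cos^2\vartheta,\qquad
\alpha_k^{(2)}\|y^\perp\|=\|s\|\cos\vartheta\sin\vartheta,\qquad
\alpha_k^{(1)}\|y^\perp\|=\|s\|\tan\vartheta .
$$
We always have $\cos\vartheta\sin\vartheta\le1/2$, and $\tan\vartheta\le1/2$ when $\cos^2\vartheta\ge4/5$. This proves the admissibility statements.

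Since $g_{k-1}$ is parallel to $s$, the component of $g_k=g_{k-1}+y$ orthogonal to $s$ is $y^\perp$. Hence
$$
\|s_k\|^2=\alpha_k^2\|y^\perp\|^2+\alpha_k^2\frac{\langle g_k,s\rangle^2}{\|s\|^2}.
$$
The two conditions in (3.1) now give (3.2). ∎

We say that $G$ satisfies the *secant sector condition* on a set $D\ni x_*$ if $G$ is monotone on $D$ and
$$
\langle G(x),x-x'\rangle^2\le K\,\langle G(x),x-x_*\rangle\,\langle G(x)-G(x'),x-x'\rangle\qquad(x,x'\in D). \tag{S$_K$}
$$
For linear $G$, this is the classical sector condition for a nonsymmetric bilinear form.

**Proposition 3.2.** *Let $D=\{x:\|x-x_*\|\le R\}$ with $0<R\le\infty$. Suppose that $G$ satisfies the secant sector condition on $D$ with $K<3/2$, and set $\sigma=2-4K/3$. If $x_0\in D$ and $V_1\le R^2$, then every iteration with admissible steps is well defined, remains in $D$, and satisfies (2.2). Moreover, $s_k\to0$.*

*If in addition $\alpha_k\ge1/L$ for $k\ge1$, then*
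$$
\sum_{k\ge1}\langle g_k,e_k\rangle\le LV_1/\sigma. \tag{3.3}
$$
*If furthermore $\langle G(x),x-x_*\rangle\ge\mu\|x-x_*\|^2$ on $D$, then (2.4) holds with $\kappa=L/\mu$.*

*Proof.* Suppose that $x_{k-1},x_k\in D$ and $g_{k-1}\ne0$. Apply (S$_K$) with $(x,x')=(x_{k-1},x_k)$. The left side is $\alpha_{k-1}^2\|g_{k-1}\|^4>0$, and both inner products on the right are nonnegative by monotonicity. Thus $\langle s_{k-1},y_{k-1}\rangle>0$, and the quotients (1.2) are defined.

Next apply (S$_K$) with $(x,x')=(x_k,x_{k-1})$. Together with (3.2), it gives
$$
\|s_k\|^2\le\tfrac14\|s_{k-1}\|^2+K\alpha_k\langle g_k,e_k\rangle. \tag{3.4}
$$
Since $e_{k+1}=e_k-\alpha_kg_k$,
$$
V_{k+1}-V_k=-2\alpha_k\langle g_k,e_k\rangle+\tfrac43\|s_k\|^2-\tfrac13\|s_{k-1}\|^2
\le-\sigma\alpha_k\langle g_k,e_k\rangle .
$$
In particular $\|e_{k+1}\|^2\le V_{k+1}\le V_1\le R^2$, which closes the induction.

Summation gives $\sum_{k\ge1}\alpha_k\langle g_k,e_k\rangle\le V_1/\sigma$. This implies (3.3) and, by (3.4), $s_k\to0$.

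For the last assertion, note that $V_{k+2}\le V_{k+1}\le\frac53(\|e_k\|^2+\|e_{k+1}\|^2)$. Two applications of (2.2) give
$$
V_{k+2}\le V_k-\frac\sigma\kappa\bigl(\|e_k\|^2+\|e_{k+1}\|^2\bigr)\le V_k-\frac{3\sigma}{5\kappa}V_{k+2},
$$
and (2.4) follows. ∎

*Proof of Theorem 2.1.* Fix $x,x'$. Let $\widehat H$ and $\overline H$ be the averages of $\nabla^2f$ over the segments $[x_*,x]$ and $[x',x]$. With $e=x-x_*$ and $s=x-x'$,
$$
\nabla f(x)=\widehat He,\qquad \nabla f(x)-\nabla f(x')=\overline Hs .
$$
Averaging (H$_K$) in both arguments gives $\widehat H\preceq K\overline H$. By Cauchy–Schwarz,
$$
\langle\widehat He,s\rangle^2\le\langle\widehat He,e\rangle\langle\widehat Hs,s\rangle\le K\langle\widehat He,e\rangle\langle\overline Hs,s\rangle,
$$
which is (S$_K$).

Since $\overline H^2\preceq L\overline H$, every BB2 quotient is at least $1/L$. Hence $\alpha_k\ge1/L$ for $k\ge1$ under each rule considered. Lemma 3.1 and Proposition 3.2, with $R=\infty$, give (2.2) and (2.4). They also give (2.3), because $f(x_k)-f(x_*)\le\langle g_k,e_k\rangle$.

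The argument applies to every minimizer $x_*$. As $V_k$ converges and $s_k\to0$, the distance from $x_k$ to each minimizer converges. By (2.3), every weak cluster point is a minimizer. Opial's lemma [18] yields weak convergence. ∎

## 4 Consequences of the sector condition

Throughout this section, the rule is BB2 or (2.1) with $\eta\ge4/5$, unless stated otherwise.

The first consequence is an explicit basin of attraction for functions that need not satisfy (H$_K$) globally.

**Corollary 4.1.** *Let $x_*$ be a stationary point of a $C^2$ function $f$, and assume one of the following.*

(a) *$\nabla^2f(x_*)\succeq\mu_*I\succ0$ and $\|\nabla^2f(x)-\nabla^2f(x_*)\|\le L_H\|x-x_*\|$. Set $R=\mu_*/(6L_H)$.*

(b) *$f$ is the sum of a convex quadratic and a logistic loss $\sum_i\log(1+e^{\langle b_i,x\rangle})$ with $\|b_i\|\le b$. Set $R=1/(6b)$.*

*Let $\mu I\preceq\nabla^2f\preceq LI$ on the ball of radius $R$ about $x_*$. If $\|x_0-x_*\|\le R$ and $\alpha_0\le1/L$, then the iterates remain in this ball and (2.2) and (2.3) hold with $\sigma=2/15$. If $\mu>0$, so does (2.4).*

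*Proof.* In case (a), the Hessians on the ball lie between $\frac56\nabla^2f(x_*)$ and $\frac76\nabla^2f(x_*)$. In case (b), the function $\phi(t)=\log(1+e^t)$ satisfies $|\phi'''|\le\phi''$ (see [19]). Any two Hessians on the ball are then comparable within $e^{2bR}<7/5$. In both cases the proof of Theorem 2.1 gives (S$_{7/5}$) on the ball. Finally, $\|g_0\|^2\le L\langle g_0,e_0\rangle$ implies
$$
V_1=\|e_0\|^2-2\alpha_0\langle g_0,e_0\rangle+\tfrac43\alpha_0^2\|g_0\|^2\le R^2 .
$$
Apply Proposition 3.2. ∎

The radius in (b) does not depend on the conditioning. The next result allows the Hessian to vanish at the solution.

**Corollary 4.2.** *Let $2\le p\le6$ and $f(x)=\sum_{i=1}^r|\langle b_i,x\rangle-h_i|^p$ on $\mathbb R^n$, where the equations $\langle b_i,x\rangle=h_i$ are consistent. From every start, the iterates converge to a solution and $\min_{1\le j\le k}f(x_j)=O(1/k)$.*

*Proof.* Put $\varphi(t)=|t|^{p-2}t$ and consider the quotient $(1-\varphi(t'))/(1-t')$. It is at least $1$ unless $t'=-\xi$ with $0<\xi<1$. In that case it is at least $(1+\xi^5)/(1+\xi)$. On $[0,1]$,
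$$
3(1+\xi^5)-2(1+\xi)=1-2\xi+3\xi^5\ge1-\tfrac85\bigl(\tfrac2{15}\bigr)^{1/4}>0 .
$$
Hence the quotient is at least $1/K$ for some $K<3/2$. By homogeneity, for all real $t,t'$,
$$
\bigl(\varphi(t)(t-t')\bigr)^2\le K\,t\varphi(t)\,\bigl(\varphi(t)-\varphi(t')\bigr)(t-t').
$$
Apply this to each residual, take square roots, and sum using Cauchy–Schwarz. This gives (S$_K$) on $\mathbb R^n$ for every solution $x_*$. By Proposition 3.2 the iterates stay in a ball, on which the Hessian is bounded. The rest of the proof of Theorem 2.1 applies. ∎

For nonsymmetric linear systems, the two-dimensional case was studied in [20]. The following result holds in every dimension and does not require normality.

**Corollary 4.3.** *Let $G(x)=Mx-h$ on $\mathbb R^n$, where $M=S+J$, $S=S^T\succ0$, and $J^T=-J$. If $\omega=\|S^{-1/2}JS^{-1/2}\|<1/\sqrt2$, then (2.4) holds from every start, with $K=1+\omega^2$ and $\kappa=K\kappa(S)$.*

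*Proof.* The matrix $I+S^{-1/2}JS^{-1/2}$ has norm $\sqrt K$. Therefore
$$
\langle Mu,v\rangle^2\le K\langle u,Mu\rangle\langle v,Mv\rangle,
$$
which gives (S$_K$). Taking $v=Mu$ gives $\|Mu\|^2\le K\|S\|\langle u,Mu\rangle$. Apply Proposition 3.2 with $L=K\|S\|$ and $\mu=\lambda_{\min}(S)$. ∎

**Remark 4.4.** For any finite $K$, use the damped step $\alpha_k=\alpha_k^{(2)}/K$. The proof of Lemma 3.1 then gives (3.4) with $K$ replaced by $1$. Thus Theorem 2.1 holds for this step with $\sigma=2/3$ and with $L$ replaced by $KL$.

**Remark 4.5.** Yang and Yuan [5] prove the following. Every well-defined pure BB trajectory converging to a stationary point of a $C^2$ function with uniformly positive Hessian $A_*$ satisfies
$$
\limsup_{k\to\infty}\|e_k\|^{1/k}\le\frac{\kappa(A_*)-1}{\kappa(A_*)+1}.
$$
In the strongly convex case of Theorem 2.1, this sharp bound therefore holds for BB2 from every starting point.

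## 5 Convergence of the long rule

On a quadratic with Hessian $A$, BB1 is BB2 for the inner product $[u,v]=\langle u,A^{-1}v\rangle$. For a nonquadratic function, the gradient need not be monotone in that inner product. This is why the tolerance below depends on $\kappa$.

*Proof of Theorem 2.3(a).* Write $|u|^2=[u,u]$, $\kappa=\kappa(A)$, and $\lambda=\lambda_{\min}(A)$. Averaging the Hessian along segments gives
$$
\begin{aligned}
y_{k-1}&=As_{k-1}+E,& |E|&\le\delta|As_{k-1}|,\\
g_k&=Ae_k+E',& |E'|&\le\delta\|e_k\|_A\le\tfrac1{20}\sqrt\lambda\,\|e_k\| .
\end{aligned}
$$
Put $s=s_{k-1}$. Since $\nabla^2f\succeq A$,
$$
\alpha_k\le\overline\alpha:=\frac{\|s\|^2}{\|s\|_A^2}=\frac{[s,As]}{|As|^2}.
$$
Decompose vectors into components parallel and orthogonal to $s$ with respect to $[\cdot,\cdot]$. As in Lemma 3.1, we have $g_k^\perp=y_{k-1}^\perp$, $\overline\alpha|(As)^\perp|\le|s|/2$, and $\overline\alpha|As|\le|s|$. Thus
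$$
\alpha_k|g_k^\perp|\le(\tfrac12+\delta)|s|\le0.55\,|s| .
$$
Because $[Ae_k,s]=\langle e_k,s\rangle$,
$$
|g_k^\parallel|\le\Bigl(\frac{\|s\|}{|s|}+\frac{\sqrt\lambda}{20}\Bigr)\|e_k\| .
$$
Now $\overline\alpha\|s\|^2\le|s|^2$ by Cauchy–Schwarz, and $\overline\alpha\lambda\le1$. It follows that $\alpha_k|g_k^\parallel|^2\le1.05^2\|e_k\|^2$. Also,
$$
[e_k,g_k]\ge\|e_k\|^2-|e_k||E'|\ge0.95\|e_k\|^2 .
$$
Consequently
$$
W_{k+1}-W_k=-2\alpha_k[e_k,g_k]+\tfrac32|s_k|^2-\tfrac12|s|^2\le-0.24\,\alpha_k\|e_k\|^2-0.04\,|s|^2 .
$$
Finally, $\alpha_k\ge1/(1.05\lambda_{\max}(A))$ and $\|e_k\|^2\ge\lambda|e_k|^2$. The right side is therefore at most $-W_k/(13\kappa)$. ∎

## 6 Interpolation and a planar cycle of the short rule

In both counterexamples we first prescribe points, stepsizes, and gradients. We then realize the gradients by local corrections of a base function.

**Lemma 6.1.** *There is an absolute constant $C_0$ with the following property. Given a positive definite matrix $A$, vectors $X,d$, and $R>0$, there is a $C^\infty$ function $\psi$ such that $\psi(x)=0$ for $\|x-X\|_A\ge R$, $\nabla\psi(x)=Ad$ for $\|x-X\|_A\le R/2$, and*
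$$
-C_0\frac{\|d\|_A}RA\preceq\nabla^2\psi\preceq C_0\frac{\|d\|_A}RA .
$$

*Proof.* Fix a smooth $\chi$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1,\infty)$. Set
$$
\psi(x)=\langle d,x-X\rangle_A\;\chi\bigl(\|x-X\|_A^2/R^2\bigr).
$$
Differentiating in the variable $A^{1/2}(x-X)/R$ gives the bound with $C_0=6\|\chi'\|_\infty+4\|\chi''\|_\infty$. ∎

We call $\psi$ the *bump* with center $X$, radius $R$, and value $d$. For a base function $f_0$, the *defect* of a gradient $g$ prescribed at $x$ is $A^{-1}(g-\nabla f_0(x))$.

*Proof of Theorem 2.2.* The construction makes BB2 imitate the classical two-cycle of Newton's method.

Fix a small $\varepsilon>0$. Choose an even $C^\infty$ function $\phi$ such that $1\le\phi''\le2+\varepsilon$, and $\phi'(t)=t+1$ on a neighborhood of $[1,\infty)$. For a large $\Lambda$, set
$$
A=\operatorname{diag}(1,\Lambda),\qquad f_0(\xi,\zeta)=\phi(\xi)+\tfrac12\Lambda\zeta^2,
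$$
$$
\Gamma=\varepsilon\sqrt\Lambda,\qquad h=2-\frac2\Lambda,\qquad a=\frac{h(h+2)}{(h+2)^2+\Gamma^2}.
$$
Prescribe the following data, and extend them by $\alpha_{k+4}=\alpha_k$, $g_{k+4}=-g_k$, and $x_{k+4}=-x_k$.

| $k$ | $\alpha_k$ | $g_k$ | $x_k$ |
|---|---|---|---|
| 0 | $a$ | $(2,\ \Gamma)$ | $(1+a+\Lambda^{-1},\ \Gamma/(2\Lambda))$ |
| 1 | $\Lambda^{-1}$ | $(2,\ (1-a\Lambda)\Gamma)$ | $(1-a+\Lambda^{-1},\ \Gamma/(2\Lambda)-a\Gamma)$ |
| 2 | $\Lambda^{-1}$ | $(2,\ 0)$ | $(1-a-\Lambda^{-1},\ -\Gamma/(2\Lambda))$ |
| 3 | $1$ | $(h,\ 0)$ | $(1-a-3\Lambda^{-1},\ -\Gamma/(2\Lambda))$ |

Substitution verifies $x_{k+1}=x_k-\alpha_kg_k$ and the BB2 relation
$$
\alpha_{k+1}=\alpha_k\frac{\langle g_k,g_k-g_{k+1}\rangle}{\|g_k-g_{k+1}\|^2}.
$$

Use the $A$-orthonormal coordinates $(\xi,\sqrt\Lambda\,\zeta)$, and let $\Lambda\to\infty$ with $\varepsilon$ fixed. Then $a\Lambda\to8/\varepsilon^2$, and
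$$
x_0\to(1,\tfrac\varepsilon2),\qquad x_1\to(1,\tfrac\varepsilon2-\tfrac8\varepsilon),\qquad x_2,x_3\to(1,-\tfrac\varepsilon2).
$$
In these coordinates, for large $\Lambda$, the defects are
$$
d_0=(-a-\Lambda^{-1},\tfrac\varepsilon2),\qquad d_1=(a-\Lambda^{-1},\tfrac\varepsilon2),\qquad d_2=d_3=(a+\Lambda^{-1},\tfrac\varepsilon2).
$$

Add to $f_0$ four bumps of radius $1/2$, with centers $\pm x_1,\pm x_2$ and values $\pm d_1,\pm d_2$. Their supports are disjoint, and $x_0$ and $x_3$ lie within distance $1/4$ of $x_2$. Add two further bumps of radius $\varepsilon/2$, with centers $\pm x_0$ and values $\pm(d_0-d_2)$. Their supports contain no other point of the orbit.

The resulting function $f$ has all the prescribed gradients. Since $d_0-d_2\to0$, Lemma 6.1 gives, for large $\Lambda$,
$$
(1-C_1\varepsilon)A\preceq\nabla^2f\preceq(2+C_1\varepsilon)A
$$
with an absolute constant $C_1$. Taking $\varepsilon$ small and rescaling $A$ proves the theorem. ∎

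## 7 A cycle of the long rule arbitrarily close to a quadratic

In this section $\varepsilon>0$ is smaller than an absolute constant. All constants implied by $O(\cdot)$ are absolute.

The mechanism is as follows. Two consecutive long steps turn an error at one eigenvalue into errors at $25$ larger eigenvalues, each about one tenth of the original size in the $A^{-1}$-norm. These errors are removed one at a time, so the path length in that norm at least doubles. After $N$ generations it has grown by a factor of at least $2^N$. A coupling of relative size $2^{-N}$ then restores the original error.

### 7.1 The tree and the polygon

Set $Q=\varepsilon^{-3}$ and $N=\lceil\log_2(1/\varepsilon)\rceil$. For $0\le i\le50$, put $q_i=Q^{i+1}$. Put $c_i=1/5$ for odd $i$ and $c_i=\varepsilon$ for even $i$. Define
$$
B_0=(1-Q^{-1})^2+\sum_i\frac{c_i^2}{q_i},\qquad B_1=\sum_ic_i^2,\qquad B_2=\sum_iq_ic_i^2,
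$$
$$
\beta=\frac{B_0}{B_0+B_1},\qquad \rho=\frac{q_{50}c_{50}^2}{B_2},\qquad
\frac1{\tau_*}=\rho+\frac{1-\rho}{\beta q_{50}}. \tag{7.1}
$$
We have $B_0=1+O(\varepsilon^3)$, $B_1=1+26\varepsilon^2$, and $1/\rho=1+\varepsilon/25+O(\varepsilon^2)$. Hence
$$
\beta=\tfrac12+O(\varepsilon^2),\qquad \tau_*=1+\tfrac{\varepsilon}{25}+O(\varepsilon^2). \tag{7.2}
$$

Construct a rooted tree as follows. The root $o$ has depth $0$ and is *branching*. Each branching vertex $v$ has children $v0,v1,\dots,v50$. The child $vi$ is branching if $i$ is odd and its depth is less than $N$; otherwise it is a leaf. We call $vi$ odd or even according to the parity of $i$, and we call $v50$ a *top child*. There are $25^N$ odd leaves, all at depth $N$.

Assign eigenvalues and amplitudes by
$$
\lambda_o=r_o=1,\qquad \lambda_{vi}=q_i\lambda_v,\qquad r_{vi}=(\beta q_i-1)c_ir_v .
$$
Let $A$ be diagonal with one entry $\lambda_v$ for each vertex. Let $a_v$ be the corresponding coordinate vector, scaled so that $\|a_v\|_A=1$. Thus $\|a_v\|^2=1/\lambda_v$.

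List the vertices depth first: a branching vertex $v$ is followed by the subtrees of $v50,v49,\dots,v0$, in that order. The list starts at $o$ and ends at $o0$. We read it cyclically and write $v^+$ for the successor of $v$.

Let $t_v\in[0,1]$ be the fraction of the odd leaves that precede $v$ in the list. Let $\mathcal U_v$ consist of the lower-indexed siblings of $v$ and of its ancestors. Set
$$
w_v=t_va_o+\sum_{u\in\mathcal U_v}r_ua_u,\qquad P_v=r_va_v+w_v .
$$
In particular, $w_o=0$. Put $\ell_v=25^{-N}$ for an odd leaf and $\ell_v=0$ for every other vertex, and set
$$
p_v=-r_va_v+\ell_va_o .
$$
The ordering gives
$$
P_{v^+}=P_v+p_v\quad(v\text{ a leaf}),\qquad
P_{v^+}=w_v+\sum_ir_{vi}a_{vi}\quad(v\text{ branching}). \tag{7.3}
$$
The first identity includes the last vertex $o0$, because $w_{o0}=a_o=P_o$.

For a top child, put $\tau_v=\tau_*$. Every other vertex $v$ has a leaf $u$ as its predecessor, and we put $\tau_v=\lambda_v/\lambda_u$. If $v$ is odd or is the root, then $u$ is even and $\tau_v=Q^{-1}$. In the remaining cases, $\tau_v\in\{Q^{-1},Q^{-2}\}$.

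Define $P_v'=P_v+\tau_vp_v$. For branching $v$, define also
$$
Y_v=w_v-r_v\sum_ic_ia_{vi}.
$$
The closed polygon visits the vertices in order, as follows:
$$
\begin{array}{lll}
v\text{ a leaf}:&P_v\to P_v'\to P_{v^+},&\text{stepsizes }\tau_v/\lambda_v,\ 1/\lambda_v;\\[2pt]
v\text{ branching}:&P_v\to P_v'\to Y_v\to P_{v^+},&\text{stepsizes }\tau_v/\lambda_v,\ 1/\lambda_v,\ \beta/\lambda_v.
\end{array}
$$
At the initial point of a step $s$ with stepsize $\alpha$, we prescribe the gradient $-s/\alpha$. All these gradients are nonzero.

### 7.2 Verification of the BB1 rule

**Lemma 7.1.** *Every stepsize of the polygon is the BB1 quotient of the preceding secant.*

*Proof.* Let $s,s^+$ be consecutive steps, with stepsizes $\alpha,\alpha^+$. The prescribed gradient difference is $y=s/\alpha-s^+/\alpha^+$. The BB1 relation $\alpha^+\langle s,y\rangle=\|s\|^2$ is therefore equivalent to
$$
\frac{\alpha^+}{\alpha}=1+\frac{\langle s,s^+\rangle}{\|s\|^2}. \tag{7.4}
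$$
There are four cases.

*(1) The last step of a leaf $u$ and the first step of $v=u^+$.* Both stepsizes equal $1/\lambda_u$, and the steps are multiples of $p_u$ and $p_v$. The vector $p_v$ has an $a_o$-component only if $v$ is an odd leaf or the root. In that case $u$ is even, so $p_u$ has none. Thus the steps are orthogonal, and both sides of (7.4) equal $1$.

*(2) The first two steps of a vertex $v$.* Here $s=\tau_vp_v$, and $s^+$ is $(1-\tau_v)p_v$ plus a vector orthogonal to $p_v$. Both sides equal $1/\tau_v$.

*(3) The last two steps of a branching vertex $v$.* Since $\tau_v=Q^{-1}$, (7.3) gives
$$
s=-r_v\Bigl((1-Q^{-1})a_v+\sum_ic_ia_{vi}\Bigr),\qquad s^+=\beta r_v\sum_iq_ic_ia_{vi}.
$$
Hence $\|s\|^2=r_v^2B_0/\lambda_v$ and $\langle s,s^+\rangle=-\beta r_v^2B_1/\lambda_v$. The right side of (7.4) is $1-\beta B_1/B_0=\beta$, as required.

*(4) The last step of a branching vertex $v$ and the first step of $u=v50$.* Now $s=\beta r_v\sum_iq_ic_ia_{vi}$ and $s^+=-\tau_*r_ua_u$. Therefore
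$$
\frac{\langle s,s^+\rangle}{\|s\|^2}=-\tau_*\rho\Bigl(1-\frac1{\beta q_{50}}\Bigr),\qquad
\frac{\alpha^+}\alpha=\frac{\tau_*}{\beta q_{50}}.
$$
In this case (7.4) is the definition of $\tau_*$ in (7.1). ∎

### 7.3 Realization by a smooth function

Take the base function $f_0(x)=\frac12\|x\|_A^2$. The defect at a point $X$ with outgoing step $s$ and stepsize $\alpha$ is
$$
d(X)=-\alpha^{-1}A^{-1}s-X .
$$
Direct substitution gives
$$
\begin{aligned}
d(P_v)&=-w_v-\lambda_v\ell_va_o,\\
d(P_v')-d(P_v)&=\tau_v(\lambda_v-1)\ell_va_o&&(v\text{ a leaf}),\\
d(P_v')-d(P_v)&=r_v\sum_i(c_i/q_i)\,a_{vi}&&(v\text{ branching}),\\
d(Y_v)&=-w_v&&(v\text{ branching}).
\end{aligned} \tag{7.5}
$$

**Lemma 7.2.** *For every vertex $v$,*
$$
\|w_v\|_A=O(\varepsilon^2)\,r_v,\qquad \lambda_v\ell_v\le\varepsilon r_v,\qquad
\|d(P_v')-d(P_v)\|_A=O(\varepsilon)\,\tau_vr_v .
$$

*Proof.* By (7.2), every branching $v$ satisfies $r_v\le3\varepsilon^2r_{v0}$, and $r_{vi}\le\varepsilon^2r_{v(i+1)}$ for $i<50$. Put $\widetilde w_v=w_v-t_va_o$. Then
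$$
\widetilde w_o=0,\qquad \widetilde w_{vi}=\widetilde w_v+\sum_{j<i}r_{vj}a_{vj}.
$$
If $\|\widetilde w_v\|_A\le r_v$, it follows that
$$
\|\widetilde w_{vi}\|_A\le r_v+\sum_{j<i}r_{vj}\le4\varepsilon^2r_{vi}.
$$
This closes an induction on the depth. Since also $t_v\le1\le3\varepsilon^2r_v$ for $v\ne o$, the first estimate holds.

For odd $i$,
$$
\frac{r_{vi}}{\lambda_{vi}}=\frac{\beta-q_i^{-1}}5\cdot\frac{r_v}{\lambda_v}\ge\frac2{25}\cdot\frac{r_v}{\lambda_v}.
$$
An odd leaf therefore has $r_v/\lambda_v\ge(2/25)^N$, and hence $\lambda_v\ell_v\le2^{-N}r_v\le\varepsilon r_v$. This proves the second estimate and, by (7.5), the third for leaves.

For branching $v$, we have $\tau_v=Q^{-1}$ and $\sum_ic_i/q_i=O(\varepsilon/Q)$. This proves the third estimate in the remaining case. ∎

*Proof of Theorem 2.3(b).* Call the following points *primary*: all $P_v$, all $Y_v$, and all $P_u'$ for which $u$ is a top child. For a top child,
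$$
P_u'=w_u-(\tau_*-1)r_ua_u,\qquad d(P_u')=-w_u .
$$
By (7.2), (7.5), and Lemma 7.2, every primary point $X$ satisfies
$$
\|d(X)\|_A=O(\varepsilon)\|X\|_A. \tag{7.6}
$$
Moreover, in the three respective cases, $X/\|X\|_A$ is within $A$-distance $O(\varepsilon)$ of
$$
a_v,\qquad -B_1^{-1/2}\sum_ic_ia_{vi},\qquad -a_u .
$$
The $A$-inner product of any two distinct vectors in this list is at most $\varepsilon$. Distinct primary points $X,X'$ consequently satisfy
$$
\|X-X'\|_A^2\ge(1-O(\varepsilon))\bigl(\|X\|_A^2+\|X'\|_A^2\bigr)>\tfrac14\bigl(\|X\|_A+\|X'\|_A\bigr)^2 .
$$
Thus the $A$-balls with centers $X$ and radii $\|X\|_A/2$ are pairwise disjoint. Place in each of them the bump with value $d(X)$.

The remaining points are the $P_v'$ for which $v$ is not a top child. For these,
$$
\tau_v\le Q^{-1},\qquad \tau_vr_v\le\|P_v'-P_v\|_A\le2\tau_vr_v .
$$
The $A$-ball of radius $\tau_vr_v/2$ about $P_v'$ excludes $P_v$. It lies within distance $\|P_v\|_A/4$ of $P_v$, where the first bump has constant gradient $Ad(P_v)$. Place in this ball a second bump with value $d(P_v')-d(P_v)$. The balls of this second family are also pairwise disjoint.

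Let $f$ be $f_0$ plus all the bumps. Then $f\in C^\infty$, and $f$ has the prescribed gradient at every point of the polygon. At most two bumps are active at any point. Lemma 6.1, Lemma 7.2, and (7.6) give
$$
(1-C_2\varepsilon)A\preceq\nabla^2f\preceq(1+C_2\varepsilon)A
$$
with an absolute constant $C_2$. By Lemma 7.1, BB1 started from $x_0=P_o$ with $\alpha_0=Q^{-1}$ traverses the polygon forever.

Finally, the tree has $O(25^N)=O(\varepsilon^{-5})$ vertices, and
$$
\log\kappa(A)\le51N\log Q=O(\log^2(1/\varepsilon)).
$$
Choose $\varepsilon$ to be a sufficiently small absolute multiple of $\delta$, and replace $A$ by $(1-C_2\varepsilon)A$. ∎

## 8 Concluding discussion

The global convergence of the short BB rule does not depend on the objective being quadratic. It persists under a fixed relative variation of the Hessian, at every condition number and in every dimension, because the Lyapunov function (1.3) involves no Hessian. For the long rule, the corresponding function uses the $A^{-1}$-norm, and Theorem 2.3(b) shows that no other argument can give a tolerance independent of $\kappa$. For $\delta<1/2$, BB2 converges from every start on the very functions on which BB1 cycles.

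Lemma 3.1 also shows how to repair the long rule. The long step is admissible whenever consecutive secant data satisfy $\alpha_k^{(2)}/\alpha_k^{(1)}\ge4/5$, which is a test of the kind that ABB and ABBmin already perform.

Three questions remain open. We have not determined the exact threshold for BB2 within $[3/2,2]$. We have not closed the gap between the two bounds on $\delta_1(\kappa)$ in (2.5). Finally, our counterexamples are individual periodic orbits, and we do not know whether BB1 can fail on an open set of starting points when $K$ is arbitrarily close to $1$.
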